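\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title{\bf A Short Proof of the Quadratic Diameter Bound\\
for Axial Transportation Polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
De Loera, Kim, Onn and Santos showed that the graph of an
$l\times m\times n$ axial transportation polytope has diameter at most
$2(l+m+n-3)^2$. We give a short proof of a slightly stronger bound. It
uses a single kind of move, the exchange of one index between two cells
of a table, and it needs no genericity assumption. For axial $d$-way
tables, the same move gives a bound that is polynomial in $d$ as well as
in the side lengths.
\end{abstract}

\section{Introduction}

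Transportation polytopes are the sets of non-negative tables with
prescribed sums. They are classical objects in linear programming and in
statistics (see \cite{DK,DG,YKK}). This note concerns the \emph{axial}
$3$-way ones. Given non-negative vectors $x\in\mathbb R^l$,
$y\in\mathbb R^m$ and $z\in\mathbb R^n$ with the same coordinate sum,
the polytope $T_{x,y,z}$ consists of the real $l\times m\times n$ tables
$(a_{i,j,k})$ such that, for all $i$, $j$ and $k$,
\[
a_{i,j,k}\ge 0,\qquad \sum_{j,k}a_{i,j,k}=x_i,\qquad
\sum_{i,k}a_{i,j,k}=y_j,\qquad \sum_{i,j}a_{i,j,k}=z_k .
\]
The \emph{diameter} of a polytope is the largest distance between two
vertices in the graph formed by its vertices and edges. We prove the
following.

\begin{theorem}\label{thm:main}
Let $r=l+m+n-3$. Every $l\times m\times n$ axial transportation polytope
has diameter at most $2r(r-1)$, and in particular at most
$2(l+m+n-3)^2$.
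\end{theorem}

The bound $2(l+m+n-3)^2$ is the main theorem of De Loera, Kim, Onn and
Santos \cite{DKOS} (see also \cite{Kim}); we know of no other proof of
it. For $m\times n$ tables, Brightwell, van den Heuvel and Stougie
\cite{BvHS} obtained the linear bound $8(m+n-2)$, and Borgwardt, De Loera
and Finhold \cite{BDF} later proved the Hirsch bound. Whether a linear
bound holds for axial $3$-way tables is asked in \cite{DK}, and we do not
address that question here.

The proof in \cite{DKOS} passes to generic marginals and walks to the
vertex given by the northwest corner rule. At each stage it works on the
three slices through a corner cell simultaneously. This leads to six
kinds of cells and four cases, the hardest of which requires a study of
polygonal faces with up to eight sides. We work on \emph{two slices at a
time}. Then only one move is needed, and it is carried out by at most two
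pivots (Lemma~\ref{lem:swap}). Repeating it pushes the support of the
lighter slice into the heavier one (Lemma~\ref{lem:nest}). Doing this
twice leaves a slice with at most one non-zero entry, which can be
deleted.

Several ingredients come from earlier work. Moving two vertices into a
common face that is a smaller transportation polytope is the strategy of
\cite{BvHS} and \cite{DKOS}, and choosing that face according to the two
supports is in the spirit of \cite{BvHS}. Exchanges of indices are the
standard moves on contingency tables \cite{DG}. In \cite{DKOS} they are
used when they create just one new non-zero entry. The idea of spending
two pivots in a $2$-face on a move that creates two such entries is also
from \cite[Section~4]{DKOS}, where it is applied to a move on six cells.
What we add is the reduction to pairs of slices, a direct argument for
the two pivots, and an averaging step that gives the constant $2$.

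Finally, we comment on the scope of the method. Every rational polytope
is isomorphic to a face of an axial $3$-way transportation polytope, of
size polynomial in the input \cite{DO}. For general polytopes the Hirsch
conjecture is false \cite{Santos}, and a disproof of its polynomial
version has recently been announced (see the introduction of \cite{CW}).
Our argument does not apply to arbitrary faces, because it needs the
freedom to make any entry positive.

\section{Nesting Two Slices}\label{sec:nest}

Throughout, $P=T_{x,y,z}$ and $r=l+m+n-3$. A \emph{cell} is a triplet
$(i,j,k)$, and the \emph{support} $\supp(V)$ of a table $V$ is the set of
cells where it is non-zero. A \emph{slice in direction $1$, $2$ or $3$}
is the set of all cells with a given first, second or third index. The
\emph{weight} $w(A)$ of a slice $A$ is its prescribed sum. We write
$A\triangle B=(A\setminus B)\cup(B\setminus A)$.

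The constraint matrix of $P$ has a row for each slice and a column for
each cell. The points of $P$ that vanish on a given set of cells form a
face, and a point is a vertex if and only if the columns of its support
are linearly independent (see, e.g., \cite{Schrijver}). We use two
consequences of this.

\begin{enumerate}
\item[(a)] \emph{If $V$ is a vertex and $X$ is a set of $q$ cells, then
the face of points supported in $\supp(V)\cup X$ has dimension at most
$q$.} Indeed, a point of this face is determined by its entries on $X$.

\item[(b)] \emph{A vertex has at most $r+1$ support cells. If $A$ and $B$
are slices in different directions, at most $r$ of these cells lie in
$A\triangle B$.} Indeed, the rows of each direction add up to the
all-ones vector $\mathbf 1$, so the rank is at most $l+m+n-2=r+1$. The
vector $\mathbf 1_A+\mathbf 1_B-\mathbf 1$ lies in the row space and
vanishes on $A\triangle B$, but not on $A\cap B\neq\emptyset$. So the
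columns of $A\triangle B$ have smaller rank than the whole matrix.
\end{enumerate}

\begin{lemma}\label{lem:swap}
Let $A$ and $B$ be slices in different directions, and let $V$ be a
vertex whose support meets both $A\setminus B$ and $B\setminus A$. Then a
path of at most two edges leads from $V$ to a vertex $V'$ with fewer
support cells in $A\triangle B$. Each support cell of $V'$ agrees with
some support cell of $V$, except possibly in the direction of $B$.
\end{lemma}

\begin{proof}
Take support cells $\beta\in A\setminus B$ and $\gamma\in B\setminus A$,
and exchange their indices in the direction of $B$. This turns $\beta$
into a cell $\sigma\in A\cap B$ and $\gamma$ into a cell
$\tau\notin A\cup B$. Let $F$ be the face of points supported in
$\supp(V)\cup\{\sigma,\tau\}$. Since $\sigma,\tau\notin A\triangle B$, it
is enough to reach a vertex of $F$ that vanishes at $\beta$ or $\gamma$.
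The table
\[
g=e_\sigma+e_\tau-e_\beta-e_\gamma
\]
has sum zero on every slice, so $V+\varepsilon g\in F$ for small
$\varepsilon>0$.

Suppose first that $\sigma$ or $\tau$ is in $\supp(V)$. By (a), $F$ is an
edge, with direction $g$. Its other end is
$V+\min\{V_\beta,V_\gamma\}\,g$, which vanishes at $\beta$ or $\gamma$.

Otherwise, let $W$ be any neighbor of $V$ in $F$; there is one because
$F$ is not a point. By (a) with $q=0$, the support of $W$ is not
contained in that of $V$, so it contains $\sigma$ or $\tau$. Either $W$
already vanishes at $\beta$ or $\gamma$, or the previous paragraph
applies to $W$, with the same four cells, and one more edge suffices.
\end{proof}

\begin{example}
Let $x=(3,4)$, $y=(4,3)$, $z=(2,5)$, and let $V$ be the vertex with
non-zero entries $a_{111}=1$, $a_{122}=2$, $a_{212}=3$, $a_{221}=1$. Take
$A=\{i=1\}$ and $B=\{j=1\}$, so that
$g=e_{112}+e_{222}-e_{122}-e_{212}$. The point $V+2g$ has five non-zero
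entries and is not a vertex. Instead, a first edge leads to the vertex
\[
a_{112}=2,\quad a_{122}=1,\quad a_{212}=2,\quad a_{221}=2 .
\]
From there $g$ is an edge direction, and it leads to the vertex
\[
a_{112}=3,\quad a_{212}=1,\quad a_{221}=2,\quad a_{222}=1 .
\]
\end{example}

We say that two slices $A$ and $B$ are \emph{nested} at a vertex if its
support misses $A\setminus B$ or misses $B\setminus A$. In that case
\emph{all support cells of the lighter slice lie in $A\cap B$}, where
either slice may be called lighter if the weights are equal. This is
because the sum of the entries on $B\setminus A$, minus the sum of those
on $A\setminus B$, equals $w(B)-w(A)$.

\begin{lemma}\label{lem:nest}
Assume $r\ge1$. Let $U$ and $V$ be vertices, let $A$ be a slice with
\[
p:=|\supp(U)\cap A|+|\supp(V)\cap A|\le r+1,
\]
and fix a direction other than that of $A$. Then there is a slice $B$ in
this direction for which at most $r-1$ applications of
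Lemma~\ref{lem:swap}, in total, take $U$ and $V$ to vertices at which $A$
and $B$ are nested.
\end{lemma}

\begin{proof}
Let $t$ be the number of slices in the given direction. If $t=1$, then
$B$ contains $A$ and there is nothing to do, so let $t\ge2$. Write
$s_U(B)$ and $s_V(B)$ for the numbers of support cells of $U$ and $V$ in
$A\triangle B$. A cell of $A$ lies in $A\triangle B$ for $t-1$ choices of
$B$, and any other cell does so for one choice. Hence, by (b),
\[
\sum_B\bigl(s_U(B)+s_V(B)\bigr)\le (t-1)p+\bigl(2(r+1)-p\bigr)\le t(r+1).
\]
So we can choose $B$ with $s_U+s_V\le r+1$. Also $s_U,s_V\le r$, by (b).

Apply Lemma~\ref{lem:swap} to each vertex until $A$ and $B$ are nested.
Every application needs at least two support cells in $A\triangle B$ and
lowers their number. So the total number of applications is at most
$\max\{s_U-1,0\}+\max\{s_V-1,0\}\le r-1$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

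We use induction on $r$. If $r=0$, then $P$ is a point. Let $r\ge1$, and
name the directions so that $l\ge m\ge n$; then $l\ge2$. Let $U$ and $V$
be vertices of $P$.

By (b), the two supports have at most $2(r+1)$ cells in total, so some
slice $A$ in direction $1$ satisfies the hypothesis of
Lemma~\ref{lem:nest}. Use the lemma to nest $A$ with a slice $B$ in
direction $2$. Let $D$ be the lighter of $A$ and $B$, taking $A$ in case
of a tie. At both new vertices,
\begin{equation}\label{eq:line}
\text{every support cell in $D$ lies in $A\cap B$.}
\end{equation}

The set $A\cap B$ has $n$ cells, and $2n\le l+m+n-2=r+1$. So
Lemma~\ref{lem:nest} applies again, now to $D$, and nests it with a slice
$C$ in direction $3$. This creates no new pair of first and second
indices in either support, so (\ref{eq:line}) still holds. Let $E$ be the
lighter of $D$ and $C$, taking $D$ in case of a tie. Every support cell
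in $E$ now lies in $D\cap C$. By (\ref{eq:line}), it must be the unique
cell $\alpha$ of $A\cap B\cap C$.

Thus, using at most $4(r-1)$ edges in total, we have moved $U$ and $V$
into the face $F$ of tables that vanish on $E\setminus\{\alpha\}$. The
slice $E$ is not the whole table, since it is either $A$ or strictly
lighter than $A$. On $F$, the entry at $\alpha$ is constantly $w(E)$.
Deleting $E$, and subtracting $w(E)$ from the weights of the other two
slices through $\alpha$, is therefore an affine isomorphism from $F$ onto
an axial transportation polytope with parameter $r-1$. By induction, the
distance from $U$ to $V$ is at most
\[
4(r-1)+2(r-1)(r-2)=2r(r-1).
\]
This completes the proof. \qed

\bigskip
\noindent{\bf Remark:}
A bound for axial $d$-way tables that is polynomial for each fixed $d$ is
sketched at the end of \cite{DKOS}. The argument above gives the explicit
bound $2(d-1)\,r(r-1)$ for $n_1\times\dots\times n_d$ tables, where
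$r=\sum_i(n_i-1)$, and it does not need the averaging step. Facts (a) and
(b) and Lemma~\ref{lem:swap} hold with the same proofs, so any two slices
in different directions can be nested with at most $2(r-1)$ edges per
vertex. Assume $n_1\ge2$ and fix slices $A_1,\dots,A_d$, one in each
direction. For $h=2,\dots,d$, nest the lightest of $A_1,\dots,A_{h-1}$
with $A_h$ by exchanging $h$-th indices, breaking ties in favor of the
earlier slice. As above, after step $h$ the support cells in the lightest
of $A_1,\dots,A_h$ all lie in $A_1\cap\dots\cap A_h$. So a slice can be
deleted after at most $4(d-1)(r-1)$ edges for the two vertices together,
and induction on $r$ gives the bound.

\begin{thebibliography}{99}

\bibitem{BDF} S.~Borgwardt, J.~A. De Loera and E.~Finhold,
The diameters of network-flow polytopes satisfy the Hirsch conjecture,
\emph{Math. Program.} 171 (2018), 283--309.

\bibitem{BvHS} G.~Brightwell, J.~van den Heuvel and L.~Stougie,
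A linear bound on the diameter of the transportation polytope,
\emph{Combinatorica} 26 (2006), 133--139.

\bibitem{CW} Y.~Chen and A.~Wiebe,
Non-realizability of 4091 topological prismatoids,
arXiv:2611.38348, 2026.

\bibitem{DK} J.~A. De Loera and E.~D. Kim,
Combinatorics and geometry of transportation polytopes: an update,
arXiv:1307.0124, 2013.

\bibitem{DKOS} J.~A. De Loera, E.~D. Kim, S.~Onn and F.~Santos,
Graphs of transportation polytopes,
\emph{J. Combin. Theory Ser. A} 116 (2009), 1306--1325; arXiv:0709.2189.

\bibitem{DO} J.~A. De Loera and S.~Onn,
All linear and integer programs are slim 3-way transportation programs,
\emph{SIAM J. Optim.} 17 (2006), 806--821.

\bibitem{DG} P.~Diaconis and A.~Gangolli,
Rectangular arrays with fixed margins,
in \emph{Discrete Probability and Algorithms}, Springer, 1995, 15--41.

\bibitem{Kim} E.~D. Kim,
\emph{Geometric Combinatorics of Transportation Polytopes and the
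Behavior of the Simplex Method}, Ph.D. thesis, 2010; arXiv:1006.2416.

\bibitem{Santos} F.~Santos,
A counterexample to the Hirsch conjecture,
\emph{Ann. of Math.} 176 (2012), 383--412.

\bibitem{Schrijver} A.~Schrijver,
\emph{Theory of Linear and Integer Programming}, Wiley, 1986.

\bibitem{YKK} V.~A. Yemelichev, M.~M. Kovalev and M.~K. Kravtsov,
\emph{Polytopes, Graphs and Optimisation},
Cambridge University Press, 1984.

\end{thebibliography}

\end{document}
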